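\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathtools,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\gr}{\mathfrak{f}}
\newcommand{\len}{\mathscr H^1}
\newcommand{\si}{$\sigma$\nobreakdash-}

\begin{document}

\title{A Weierstrass function with a monotone graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hru\v s\'ak, M\'atrai, Nekvinda, Vlas\'ak and Zindulka proved that for every
$c>1$ some continuous, almost nowhere differentiable function has a graph that
is a symmetrically $c$-monotone metric space. We give a short, self-contained
proof: the function $\frac{c-1}{5}\sum_{n\geq0}3^{-n}\cos(3^n\pi x)$ will do.
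We also give elementary proofs of their results that a continuous function with
a monotone graph has a derivative at a dense set and that its graph has
Hausdorff dimension $1$.
\end{abstract}

\maketitle

\section{Introduction}

A metric space is monotone if it can be linearly ordered so that a point lying
between two others is never much farther from them than they are from each
other. This note concerns continuous functions whose graphs have this property.
Its aim is a simple proof that such a function may fail to have a derivative
almost everywhere.

\subsection*{Monotone graphs}
We use the terminology of~\cite{HMNVZ,NZ}.

\begin{defn}
A metric space $(X,d)$ is \emph{symmetrically $c$-monotone} if it admits a linear
order $\prec$ such that
$$
  \max\bigl(d(p,q),d(q,r)\bigr)\leq c\,d(p,r)
  \qquad\text{for all $p\prec q\prec r$}.
$$
It is \emph{monotone} if this holds for some $c$.
\end{defn}

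(Bounding only $d(p,q)$ gives the same class of monotone spaces, by the triangle
inequality.) As in~\cite{HMNVZ}, derivatives are allowed to be infinite. So a
function is \emph{almost nowhere differentiable} if at almost every point it has
neither a finite nor an infinite derivative.

Hru\v s\'ak, M\'atrai, Nekvinda, Vlas\'ak and
Zindulka~\cite[Theorem 5.1]{HMNVZ} found, for every $c>1$, a continuous, almost
nowhere differentiable function with a symmetrically $c$-monotone graph. Their
function is a limit of recursively defined piecewise linear functions. The proof
rests on a ten-part lemma about the recursion, a case analysis of the level sets
of the approximants, and a separate study of difference quotients of the limit.

In Section~\ref{sec:main} we replace all of this by three short lemmas on one
classical series. All three come from splitting the series into a smooth part
and a small part that changes sign under a translation.

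In Section~\ref{sec:pos}, which is independent of Section~\ref{sec:main}, we
reprove the two positive results that accompany the example in~\cite{HMNVZ}: a
monotone graph has \si finite length, and the function has a derivative at a
perfectly dense set. The original proofs go through an approximate version of
the Denjoy--Young--Saks Theorem. Ours use running maxima, in the manner of
F.~Riesz's rising sun lemma.

\subsection*{Related work}
Hardy~\cite{Hardy} proved that the Weierstrass function $\sum a^n\cos(b^n\pi x)$
has no finite derivative at any point if $0<a<1$ and $ab\geq1$. For $ab=1$ the
function belongs to the Zygmund class~\cite{Zyg}. Cutting the series at the
scale under consideration is the standard way to see this, and testing it at
multiples of $b^{-N}$, for odd $b$, is Weierstrass's own device.

For a curve, monotonicity is the three-point condition of Ahlfors~\cite{Ahl}.
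Graphs of Zygmund functions are known to satisfy it. The fact goes back at least
to the work of Jerison and Kenig~\cite{JK} on Zygmund domains, and Matsuzaki and
Tao~\cite[Section 4]{MT} recently gave a direct proof. See also Kovalev and
Onninen~\cite{KO}, where the distance of a graph from its chords is used. That
such graphs have \si finite length is due to Mauldin and Williams~\cite{MW}.
Finally, the set where a function has an infinite derivative is always
null~\cite[Chapter IX]{Saks}.

So the properties of the Weierstrass function that we need are not new. Our
contribution is to observe that they yield the theorem of~\cite{HMNVZ}, for
every $c>1$, and to derive them together from scratch. None of the results
quoted in this subsection is used in the proofs.

\section{Graphs and their chords}\label{sec:pre}

Throughout, $I$ is a non-degenerate interval. For $f:I\to\Rset$ put
$\psi(x)=(x,f(x))$ and let $\gr=\psi[I]$ be the graph of $f$, with the Euclidean
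metric. We write $f^+$ for the right derivative and $\len$ for length, that is,
$1$-dimensional Hausdorff measure.

Given $x<y<z$, the vertical deviation of a function $g$ from its chord is
$$
  \Delta g=\Delta g(x,y,z)=g(y)-\frac{(z-y)g(x)+(y-x)g(z)}{z-x}.
$$
It is linear in $g$ and vanishes if $g$ is affine. Moreover
\begin{equation}\label{chord}
  \abs{\Delta g}\leq2\sup_{[x,z]}\abs g,
  \qquad
  \abs{\Delta g}\leq\tfrac18(z-x)^2\sup_{[x,z]}\abs{g''}.
\end{equation}
The second inequality, for $g\in C^2$, is the usual error bound for linear
interpolation.

\begin{lem}\label{crit}
Let $f:I\to\Rset$ and $c\geq1$. If $\abs{\Delta f}\leq(c-1)(z-x)$ for all
$x<y<z$ in $I$, then $\gr$ is symmetrically $c$-monotone.
\end{lem}
\begin{proof}
Order $\gr$ from left to right. Let $x<y<z$, let $d=\abs{\psi(x)-\psi(z)}$, and
let $p$ be the point with abscissa $y$ on the segment from $\psi(x)$ to
$\psi(z)$. Both $\psi(x)$ and $\psi(z)$ are within $d$ of $p$, and
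$\abs{\psi(y)-p}=\abs{\Delta f}\leq(c-1)d$. Hence both are within $cd$ of
$\psi(y)$.
\end{proof}

\section{An almost nowhere differentiable function}\label{sec:main}

\begin{thm}\label{main}
Let $c>1$. The function $f:[0,1]\to\Rset$ given by
$$
  f(x)=\frac{c-1}{5}\sum_{n=0}^\infty3^{-n}\cos(3^n\pi x)
$$
is continuous and its graph is symmetrically $c$-monotone. It has no finite
one-sided derivative at any point, and at almost every point it has no one-sided
derivative at all. In particular, $f$ is almost nowhere differentiable.
\end{thm}

\subsection*{Splitting the series}
Let $W(x)=\sum_{n\geq0}3^{-n}\cos(3^n\pi x)$ for $x\in\Rset$. The series
converges uniformly, so $W$ is continuous. It is also even, so it suffices to
study its right derivatives.

For $h=3^{-N}$, $N=0,1,2,\dots$, write $W=S+T$, where $S$ is the sum of the terms
with $n<N$ and $T$ is the sum of the rest. Then
\begin{equation}\label{split}
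  \abs{S''}\leq\frac5h,\qquad
  \abs T\leq T(0)=\frac{3h}2,\qquad
  T(x+h)=-T(x).
\end{equation}
Indeed, $\pi^2\sum_{n<N}3^n<5\cdot3^N$, next $\sum_{n\geq N}3^{-n}=3h/2$, and
finally $3^nh$ is an odd integer for $n\geq N$.

\begin{lem}\label{upper}
If $0\leq x<y<z\leq1$, then $\abs{\Delta W}\leq5(z-x)$.
\end{lem}
\begin{proof}
Choose $h=3^{-N}$ with $h\leq z-x<3h$. By \eqref{chord} and \eqref{split},
\[
  \abs{\Delta W}\leq\abs{\Delta S}+\abs{\Delta T}
  \leq\frac{5(z-x)^2}{8h}+3h
  \leq\Bigl(\frac{15}8+3\Bigr)(z-x)\leq5(z-x).\qedhere
\]
\end{proof}

\begin{lem}\label{finite}
There is no point at which $W^+$ exists and is finite.
\end{lem}
\begin{proof}
Fix $u\in\Rset$. For $h=3^{-N}$ let $x<y<z$ be three consecutive integer
multiples of $h$ in $[u,u+3h]$. By \eqref{split} we have
$T(x)=-T(y)=T(z)=\pm3h/2$, so $\abs{\Delta T}=3h$. By \eqref{chord} and
\eqref{split} we have $\abs{\Delta S}\leq5h/2$. Thus $\abs{\Delta W}\geq h/2$.

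If $W^+(u)$ existed and were finite, then on $[u,u+3h]$ the function $W$ would
differ from an affine function by $o(h)$ as $h\to0$. Then \eqref{chord} would
give $\Delta W=o(h)$, a contradiction.
\end{proof}

We now need Steinhaus's theorem~\cite{St}: \emph{if $E\subs\Rset$ is measurable
and of positive measure, then $E\cap(E+h)\neq\emptyset$ for all sufficiently
small $h$.}

\begin{lem}\label{infinite}
The sets $E_\pm=\{u:W^+(u)=\pm\infty\}$ are Lebesgue null.
\end{lem}
\begin{proof}
Both sets are Borel, since $W$ is continuous. Let $h=3^{-N}$. By \eqref{split},
the function $W(x)+W(x+h)=S(x)+S(x+h)$ is smooth. Hence $E_++h=E_-$, and this set
is disjoint from $E_+$. As $h$ can be arbitrarily small, $E_+$ is null by
Steinhaus's theorem. So is its translate $E_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $f=\frac{c-1}5W$ on $[0,1]$. The graph is symmetrically $c$-monotone by
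Lemmas~\ref{upper} and~\ref{crit}. The claims about derivatives follow from
Lemmas~\ref{finite} and~\ref{infinite}, because $W$ is even.
\end{proof}

\section{Length and differentiability of monotone graphs}\label{sec:pos}

We now reprove \cite[Corollary 3.6]{HMNVZ} and, for monotone graphs,
\cite[Theorem 4.5]{HMNVZ}. Both depend on monotonicity only through the next
lemma, which is essentially condition $\mathsf P_c$ of~\cite{HMNVZ}. Its proof is
the familiar argument that a connected space has at most two compatible orders.

\begin{lem}\label{level}
If $f:I\to\Rset$ is continuous and $\gr$ is monotone, then there is $c$ such that
\begin{equation}\label{P}
  \abs{\psi(y)-\psi(x)}\leq c(z-x)
  \qquad\text{whenever $x\leq y\leq z$ and $f(x)=f(z)$}.
\end{equation}
\end{lem}
\begin{proof}
Let $\prec$ and $c\geq1$ witness that $\gr$ is symmetrically $c$-monotone. If
$p,q\in\gr$ are distinct, then every $r\in\gr$ with $\abs{p-r}<\abs{p-q}/c$ lies
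on the same $\prec$-side of $q$ as $p$. So both sides of $q$ are open in $\gr$,
and a connected subset of $\gr$ that misses $q$ lies on one side.

Let $x<y<z$. The arc $\psi[y,z]$ misses $\psi(x)$, so $\psi(x)$ is not
$\prec$-between $\psi(y)$ and $\psi(z)$. Likewise $\psi(z)$ is not between the
other two points. Therefore $\psi(y)$ is the middle point, and
$\abs{\psi(y)-\psi(x)}\leq c\abs{\psi(z)-\psi(x)}$. This gives \eqref{P}, the
cases $y=x$ and $y=z$ being trivial.
\end{proof}

\begin{thm}\label{length}
If $f:I\to\Rset$ is continuous and $\gr$ is monotone, then $\gr$ has \si finite
length and Hausdorff dimension $1$.
\end{thm}
\begin{proof}
We may assume that $I=[0,1]$. For each dyadic interval $J=[a,b]\subs I$ pick a
point $t$ where $f$ attains its maximum over $J$, and put
$$
  g_J(x)=\max_{[a,x]}f\quad(a\leq x\leq t),\qquad
  g_J(x)=\max_{[x,b]}f\quad(t\leq x\leq b).
$$
The function $g_J$ is continuous, nondecreasing on $[a,t]$ and nonincreasing on
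$[t,b]$, so its graph has finite length. The set
$U_J=\{x\in J:f(x)\neq g_J(x)\}$ is open and omits $a$, $t$ and $b$. On each
component $(x,z)$ of $U_J$ the function $g_J$ is constant, because a running
maximum can grow only at points where it equals $f$. Hence $f(x)=f(z)$, and by
\eqref{P} the arc $\psi[x,z]$ has diameter at most $2c(z-x)$.

Let $A$ be the set of points that belong to $U_J$ for every dyadic $J$ containing
them. The graphs of the functions $g_J$ cover $\psi[I\setminus A]$, so this set
has \si finite length. For each $n$, the components of the sets $U_J$ with $J$ of
length $2^{-n}$ are disjoint and cover $A$. The corresponding arcs have diameters
at most $2c\,2^{-n}$, and the sum of the diameters is at most $2c$. Thus
$\len(\psi[A])\leq2c$.

So $\gr$ has \si finite length and dimension at most $1$. The dimension is at
least $1$ because $\gr$ projects onto $I$.
\end{proof}

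\begin{thm}\label{dense}
If $f:I\to\Rset$ is continuous and $\gr$ is monotone, then every non-degenerate
interval $[a,b]\subs I$ contains a nonempty perfect set of points at which $f$
has a finite or infinite derivative.
\end{thm}
\begin{proof}
This is trivial if $f$ is constant on $[a,b]$. Otherwise, shrinking the interval
and replacing $f$ by $-f$ if necessary, assume that $f(a)<f(b)$. The function
$$
  \tau(v)=\min\{x\in[a,b]:f(x)=v\},\qquad f(a)<v<f(b),
$$
is strictly increasing. By Lebesgue's theorem it has a finite derivative almost
everywhere. Fix $v$ at which $s=\tau'(v)$ is finite and let $x=\tau(v)$. We claim
that $f'(x)=1/s$, where $1/0=+\infty$.

Let $y\to x$, $y\neq x$, and put $w=\max_{[a,y]}f$. Then $w\to v$, and
$$
  \tau(w)\leq y\leq\tau(w+),\qquad f(\tau(w))=f(\tau(w+))=w,
$$
where $\tau(w+)$ denotes the limit from the right. Since $\tau$ is continuous at
$v$ and $y\neq x$, we have $w\neq v$. So $w-v$ has the same sign as $y-x$. By
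differentiability at $v$, both $\tau(w)$ and $\tau(w+)$ are of the form
$x+(s+o(1))(w-v)$. In particular \eqref{P} gives
$\abs{f(y)-w}\leq c\bigl(\tau(w+)-\tau(w)\bigr)=o(\abs{w-v})$. Consequently
$$
  y-x=(s+o(1))(w-v),\qquad f(y)-f(x)=(1+o(1))(w-v),
$$
and the claim follows.

Take a compact set $K$ of positive measure consisting of such points $v$. As
$\tau$ is continuous and injective on $K$, the set $\tau[K]$ is compact and
uncountable. It therefore contains a nonempty perfect set.
\end{proof}

\section{Remarks}

\subsection*{Sharpness}
Theorem~\ref{main} does not extend to $c=1$, since a continuous function on
$[0,1]$ with a $1$-monotone graph has bounded
variation~\cite[Theorem 6.5]{HMNVZ}. By Theorem~\ref{dense}, the exceptional null
set in Theorem~\ref{main} cannot be removed: $W$ has an infinite derivative at a
perfect set in every interval.

\subsection*{Weaker hypotheses}
The results of Section~\ref{sec:pos} appear in~\cite{HMNVZ} in slightly more
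general forms, which need no new ideas.

First, Theorem~\ref{dense} holds if $\gr$ is only a countable union of monotone
sets \cite[Theorem 4.5]{HMNVZ}. Indeed, the closure of a monotone set is
monotone~\cite[Corollary 2.6]{NZ}. So by the Baire category theorem every
interval has a subinterval over which the graph is monotone.

Second, let $f$ be any continuous function on $I$, and let $M_k$ be the set of
points $y$ such that $\abs{\psi(y)-\psi(x)}\leq k\abs{\psi(z)-\psi(x)}$ whenever
$x,z\in I$ and $y-\frac1k<x<y<z<y+\frac1k$. The union of the sets $\psi[M_k]$ is
the set of points at which $\gr$ is monotone in the sense of~\cite{HMNVZ}. In the
proof of Theorem~\ref{length}, take $2^{-n}<1/k$ and replace each arc
$\psi[x,z]$ by $\psi[M_k\cap(x,z)]$. This gives $\len(\psi[A\cap M_k])\leq2k$.
Hence the union has \si finite length, as in \cite[Theorem 3.5]{HMNVZ}.

\end{document}
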